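# Entire space-like submanifolds with parallel mean curvature in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the three-dimensional submanifolds with nonzero parallel mean curvature in Euclidean and pseudo-Euclidean space. The codimension is arbitrary, and nothing is assumed about the curvature, the normal bundle or the Gauss map. This extends the Chen–Yau theorem for surfaces and gives the structure of all entire space-like solutions in dimension three.

*2020 Mathematics Subject Classification.* 53C42, 53C50.

## 1. Introduction

A Bernstein theorem asserts that a geometric equation has no entire solutions besides the obvious ones. When such a theorem fails, one wants to know what the other solutions are. We study this question for space-like $m$-submanifolds of the pseudo-Euclidean space $\mathbb R^{m+n}_n$ of index $n$ whose mean curvature vector is parallel,
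$$\nabla^\perp H=0. \tag{1.1}$$

Calabi [C] and Cheng–Yau [C-Y] showed that an entire space-like hypersurface with $H=0$ is a hyperplane. Jost and Xin [J-X], continuing [X], treated all codimensions. They proved that a solution of (1.1) which is closed in the Euclidean topology is complete, and that it is a plane if $H=0$ or if its Gauss image is bounded.

Without these last hypotheses there are many solutions. Entire hypersurfaces of constant mean curvature in Minkowski space were constructed by Treibergs [Tr] and Choi–Treibergs [Cho-Tr], and classified by Bonsante–Seppi–Smillie [B-S-S]. Trebeschi [Tb] classified the complete ones in anti-de Sitter space. Seppi–Smith–Toulisse [S-S-T] classified the complete extremal submanifolds of pseudo-hyperbolic space. All of these solve (1.1), and each family is parametrized by data at infinity.

What else is there? In higher codimension (1.1) is overdetermined, so the question is of a different nature from those just mentioned. For surfaces in Euclidean space it was answered by Chen [Ch1] and Yau [Y]. A surface with nonzero parallel mean curvature is either minimal in a hypersphere or has constant mean curvature in a three-dimensional sphere or affine subspace. The indefinite case is in [Ch2]. The proof rests on holomorphic quadratic differentials. In higher dimensions the classification results known to us need further hypotheses, such as a flat normal bundle together with nonnegative curvature [E], or extremality in a curvature inequality [M-T]. We refer to the survey [Ch3].

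We settle the case $m=3$, locally and globally, in both Euclidean and pseudo-Euclidean space. Besides the two alternatives of Chen and Yau, there are only products and certain submanifolds of revolution. The latter are obtained from an extremal surface, or from two lines, by solving an ordinary differential equation. The precise statements are Theorems 4.1 and 4.2. The last family contains entire solutions which lie outside all the classes above. For compact submanifolds with finite fundamental group, the Chen–Yau alternative holds unchanged.

The main difficulty arises when the normal bundle is flat and the three principal normals form a triangle. The Codazzi equations then have solutions which are far from warped products. We show that every such solution has a hidden scaling symmetry. It need not preserve the metric, but it dilates the triangle about its centroid $H$. The Gauss equations are linear in the inverse metric, so they split into homogeneous parts under this symmetry, and the part of degree zero leads to a contradiction. The hypothesis $H\ne0$ is essential here, as an example in Section 5 shows.

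Our submanifolds of revolution are warped products of immersions in the sense of Nölker [Nö]. The linear dependence of curvature on the inverse of a diagonal metric also underlies Ferapontov's work on compatible metrics [F]. Propositions 2.2 and 3.1 hold in all dimensions $m\ge3$, but we do not obtain a classification for $m\ge4$.

## 2. Structure equations and submanifolds of revolution

Let $\mathbb E$ denote either $\mathbb R^{m+n}$ or $\mathbb R^{m+n}_n$. Let $X:M\to\mathbb E$ be an immersion of a connected $m$-manifold with Riemannian induced metric $g$. In both cases the metric $\langle\,,\rangle$ of the normal bundle is definite.

We write $B$ for the second fundamental form and define $A_\xi$ by $\langle A_\xi Y,Z\rangle=\langle B(Y,Z),\xi\rangle$. We put $\eta=\operatorname{tr}B=mH$. A submanifold is *extremal* if its mean curvature vanishes. For orthonormal $Y,Z$ the Gauss equation is
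$$K(Y,Z)=\langle B(Y,Y),B(Z,Z)\rangle-\langle B(Y,Z),B(Y,Z)\rangle, \tag{2.1}$$
and the Codazzi equation says that $\nabla B$ is totally symmetric.

Assume from now on that $H$ is parallel and nonzero. Then $A_\eta$ is a Codazzi tensor with constant trace, and the Ricci equation gives
$$[A_\eta,A_\xi]=0\quad\text{for every normal vector }\xi. \tag{2.2}$$
Written as a graph, $M$ solves the analytic elliptic system $\Delta^\perp H=0$. Hence $M$ is real analytic [Mo].

By a *quadric* we mean a hypersurface $\langle X-X_0,X-X_0\rangle=\rho$, where $\rho\neq0$ has the sign of the normal bundle. It is a sphere or a pseudo-hyperbolic space. An *umbilic $k$-space* is a $k$-dimensional affine subspace, or a quadric in a $(k+1)$-dimensional affine subspace. The following facts are standard.

**Lemma 2.1.** *(a) If $A_\eta$ is a multiple of the identity, then $M$ is extremal in a quadric.*

*(b) If $B-g\otimes H$ takes its values in the span of a parallel normal field $\xi\neq0$, then $M$ is a hypersurface of constant mean curvature in an umbilic $(m+1)$-space.*

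*Proof.* In case (a), $A_H=\langle H,H\rangle I$. So $X+H/\langle H,H\rangle$ is constant, and $H$ is normal to the resulting quadric.

In case (b), the span of $TM$, $H$ and $\xi$ is a fixed subspace. If $H$ is a multiple of $\xi$, we are done. Otherwise the component $\zeta$ of $H$ orthogonal to $\xi$ is parallel and satisfies $A_\zeta=\langle\zeta,\zeta\rangle I$. Hence $X+\zeta/\langle\zeta,\zeta\rangle$ is constant. $\square$

We now describe the remaining examples. Let $V$ be a vector space with a definite inner product, let $0\ne\eta\in V$, and let $m_1+\dots+m_k=m-1$. On an interval $I$, consider positive functions $f_a$ and $V$-valued functions $n_a$, $1\le a\le k$, with
$$(f_an_a)'=f_a'\,n_0,\qquad f_a''=-\langle n_0,n_a\rangle f_a,\qquad n_0=\eta-\sum_a m_an_a. \tag{2.3}$$
Differentiation shows that the quantities
$$c_{ab}=f_a'f_b'+f_af_b\langle n_a,n_b\rangle \tag{2.4}$$
are constant. We require $c_{ab}=0$ for $a\ne b$.

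Let $(\Sigma_a,g_a)$ be a simply connected extremal $m_a$-submanifold of a space form of curvature $c_{aa}$. We require its normal bundle $N_a$ to be definite, of the same sign as $V$, and denote its second fundamental form by $B_a$. If $m_a=1$, then $\Sigma_a$ is just an interval and $B_a=0$. On $I\times\Sigma_1\times\dots\times\Sigma_k$ put
$$g=ds^2+\sum_af_a^2g_a,\qquad B=ds^2\otimes n_0+\sum_a\big(f_a^2g_a\otimes n_a+f_aB_a\big). \tag{2.5}$$
The normal bundle is $V\oplus N_1\oplus\dots\oplus N_k$, with the trivial connection on $V$.

The Codazzi equation for (2.5) reduces to the first equation in (2.3) and the Codazzi equations of the $\Sigma_a$. The Gauss equation reduces to the second equation in (2.3), to (2.4), and to the Gauss equations of the $\Sigma_a$. The Ricci equation is inherited from the $\Sigma_a$. So (2.5) defines an immersion into $\mathbb E$, unique up to congruence, and $\operatorname{tr}B=\eta$ is parallel. We call it a *submanifold of revolution with fibres $\Sigma_a$*.

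In the pseudo-Euclidean case, completeness is equivalent to being an entire graph. Indeed, the orthogonal projection to $\mathbb R^m$ does not decrease lengths on $M$. If $M$ is complete, this projection is a covering and hence a diffeomorphism. Conversely, an entire graph is closed, and so it is complete by [J-X, Theorem 3.3].

**Proposition 2.2.** *Let $V$ be negative definite, and write $u\cdot v=-\langle u,v\rangle$. Suppose that at $s=0$*
$$f_a=1,\qquad f_a'=0,\qquad n_0\cdot n_a>0,\qquad n_a\cdot n_b=0\quad(a\ne b),$$
*for $1\le a,b\le k$. Then the solution of (2.3) exists on $\mathbb R$. If the fibres are complete, the submanifold of revolution is an entire graph.*

*Proof.* Put $\gamma_a=f_a'/f_a$ and $p_a=n_0\cdot n_a$. Then $f_a''=p_af_a$, and $n_a\cdot n_b=\gamma_a\gamma_b$ for $a\neq b$.

As long as all $p_a$ are positive on $[0,s)$, we have $\gamma_a\ge0$, and therefore $n_a\cdot n_b\ge0$ for all $a,b$. Since
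$$n_a'=\gamma_a(n_0-n_a),\qquad n_0'=\sum_bm_b\gamma_b(n_b-n_0),$$
it follows that
$$p_a'\ge-\Big(\gamma_a+\sum_bm_b\gamma_b\Big)p_a .$$
So the $p_a$ stay positive. All products among $n_0,\dots,n_k$ are then nonnegative, and each of these vectors has length at most $|\eta|$. Consequently $1\le f_a\le\cosh(|\eta|s)$, and the solution exists for all $s\ge0$. It is even in $s$. The metric (2.5) is complete when the fibres are. $\square$

## 3. The principal normals

We divide the discussion according to the number of eigenvalues of $A_\eta$. All statements in this section are local.

**Proposition 3.1.** *Let $m\ge3$, and suppose that $A_\eta$ has two eigenvalues $\lambda,\mu$ of multiplicities $m-1$ and $1$. Then $M$ is a submanifold of revolution with one fibre, and $f_1^m(\mu-\lambda)$ is constant.*

*Proof.* Let $E$ be the $\lambda$-eigenspace and $e$ a unit $\mu$-eigenvector. Since $\dim E\ge2$, the Codazzi equation for $A_\eta$ shows that $\lambda$ is constant along $E$. So is $\mu$, because the trace is constant. For $Y\in E$, the identity $(\nabla_YA_\eta)e=(\nabla_eA_\eta)Y$ now gives
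$$\nabla_ee=0,\qquad \nabla_Ye=\gamma Y,\qquad \gamma=e(\lambda)/(\mu-\lambda).$$
Hence $e=\nabla s$ for a function $s$, the function $\gamma$ depends only on $s$, and $g=ds^2+f^2g_1$ with $f'/f=\gamma$.

By (2.2), $B(e,E)=0$. Put $n_0=B(e,e)$ and write $B|_E=g\otimes n_1+B^0$ with $B^0$ trace-free, so that $\eta=n_0+(m-1)n_1$. The Codazzi equation gives, for $Y\in E$,
$$\nabla_Y^\perp n_0=\nabla_Y^\perp n_1=0,\qquad \nabla^\perp_en_1=\gamma(n_0-n_1),\qquad \nabla_eB^0=-\gamma B^0. \tag{3.1}$$
Since $n_0-n_1=\eta-mn_1$, the field $f^m(n_0-n_1)$ is parallel. Its product with $\eta$ is $f^m(\mu-\lambda)$. It also follows that $n_0$ and $n_1$ span a parallel flat subbundle $V$ containing $\eta$.

We have $B^0\perp\eta$, because $A_\eta$ is scalar on $E$. By (2.1), $\langle n_0,B(Y,Y)\rangle=-f''/f$ for every unit $Y\in E$. So $B^0\perp n_0$ as well, and $B^0$ takes its values in $V^\perp$. Moreover, (2.3) holds.

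The Ricci equation gives $R^\perp(e,E)=0$. Therefore $V^\perp$, with its connection, is pulled back from a level set $\Sigma$ of $s$. By (3.1), $B^0=fB_1$ for a tensor $B_1$ on $\Sigma$. The structure equations along $E$ say that $(g_1,B_1)$ defines an extremal immersion of $\Sigma$ into a space form of curvature $f'^2+f^2\langle n_1,n_1\rangle$. This is (2.5). $\square$

Now let $m=3$, and let $A_\eta$ have three distinct eigenvalues, with orthonormal eigenvectors $e_1,e_2,e_3$. By (2.2), all shape operators are diagonal in this frame. So the normal bundle is flat, and we identify it with a fixed vector space by parallel transport. The *principal normals* $n_i=B(e_i,e_i)$ are distinct and have sum $\eta$.

Put $\Gamma_{ij}^k=\langle\nabla_{e_i}e_j,e_k\rangle$. For distinct $i,j,k$ the Codazzi equations are
$$e_j(n_i)=\Gamma_{ij}^i(n_j-n_i),\qquad \Gamma_{ij}^k(n_j-n_k)=\Gamma_{ji}^k(n_i-n_k). \tag{3.2}$$
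The derivatives $e_i(n_i)$ are determined by these, since $\sum n_i$ is constant.

Suppose first that the $n_i$ are collinear on an open set. By (3.2), all their derivatives are tangent to the line which contains them. The direction of this line is therefore constant, and Lemma 2.1(b) applies. The same argument works for a surface on which $A_\eta$ is not scalar.

The remaining case is the heart of the classification.

**Proposition 3.2.** *Let $m=3$. Suppose that $A_\eta$ has three distinct eigenvalues and that the principal normals are not collinear. Then, near each point of an open dense set, $M$ is either a submanifold of revolution with two one-dimensional fibres, or a Riemannian product $I\times\Sigma$ in which $I$ is a line of curvature with constant principal normal.*

*Proof.* **Step 1. A flat connection.** By (3.2) and non-collinearity, $\Gamma_{ij}^k=0$ for distinct indices. So there are coordinates with
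$$g=\sum_i q_i^{-1}dx_i^2$$
and $e_i$ proportional to $\partial_i$. For $i\ne j$ define $\gamma_{ij}$ by
$$\partial_jq_i=-2\gamma_{ij}q_i, \tag{3.3}$$
and put $\theta_{ij}=\theta_{ji}=\gamma_{ij}dx_j+\gamma_{ji}dx_i$. The Codazzi equations become
$$dn_i=\sum_{j\ne i}\theta_{ij}(n_j-n_i). \tag{3.4}$$
Let
$$\Xi=\theta_{12}\wedge\theta_{23}+\theta_{23}\wedge\theta_{31}+\theta_{31}\wedge\theta_{12}.$$
Differentiating (3.4) gives
$$0=(d\theta_{12}+\Xi)(n_2-n_1)+(d\theta_{13}-\Xi)(n_3-n_1).$$
Thus $d\theta_{12}=-\Xi$. Interchanging the indices $1$ and $2$ fixes $\theta_{12}$ and changes the sign of $\Xi$. Hence $\Xi=0$, and all $\theta_{ij}$ are closed. For distinct $i,j,k$, this says
$$\partial_k\gamma_{ij}=0,\qquad \partial_i\gamma_{ij}=\partial_j\gamma_{ji}, \tag{3.5}$$
$$\gamma_{ki}\gamma_{kj}=\gamma_{ki}\gamma_{ij}+\gamma_{kj}\gamma_{ji}. \tag{3.6}$$

The sectional curvatures of the coordinate planes are given by
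$$\begin{aligned}-K_{ij}[q]={}&q_i(\partial_i\gamma_{ji}+\gamma_{ji}^2)+\tfrac12\gamma_{ji}\partial_iq_i\\&+q_j(\partial_j\gamma_{ij}+\gamma_{ij}^2)+\tfrac12\gamma_{ij}\partial_jq_j+q_k\gamma_{ik}\gamma_{jk},\end{aligned} \tag{3.7}$$
and the Gauss equation reads $K_{ij}[q]=\langle n_i,n_j\rangle$.

We work on an open set where each $\gamma_{ij}$ vanishes either identically or nowhere. Such sets have dense union. Write $j\to i$ if $\gamma_{ij}\ne0$. By (3.6), $j\to i\to k$ implies $j\to k$ for distinct indices.

**Step 2. Some index receives no arrow.** Say that $\gamma_{12}=\gamma_{13}=0$, and normalize $q_1=1$. By (3.5), $\gamma_{21}$ and $\gamma_{31}$ depend only on $x_1$.

If $\gamma_{23}=\gamma_{32}=0$, we may choose $x_2,x_3$ so that
$$g=dx_1^2+f_1(x_1)^2dx_2^2+f_2(x_1)^2dx_3^2 .$$
By (3.4), the principal normals depend only on $x_1$. After renumbering them, the Codazzi and Gauss equations are (2.3) and $c_{12}=0$. So $M$ is a submanifold of revolution.

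Otherwise (3.6) gives $\gamma_{21}=\gamma_{31}=:\gamma$. By (3.7), $K_{12}=K_{13}$, that is,
$$\langle n_1,n_2-n_3\rangle=0 .$$
By (3.4), $\partial_1n_1=\gamma(\eta-3n_1)$ and $\partial_1(n_2-n_3)=-\gamma(n_2-n_3)$. Differentiating the last display therefore gives $\gamma\langle\eta,n_2-n_3\rangle=0$. The eigenvalues of $A_\eta$ are distinct, so $\gamma=0$. Then $e_1$ is parallel and $n_1$ is constant, which is the second alternative.

It remains to exclude the possibility that every index receives an arrow. In that case there is a cycle of arrows, and by transitivity we may assume
$$\gamma_{12},\ \gamma_{21},\ \gamma_{31},\ \gamma_{32}\ne0 . \tag{3.8}$$
Again by transitivity, $\gamma_{13}$ and $\gamma_{23}$ are either both zero or both nonzero. We treat these two cases in Steps 5 and 6, after two preparations.

**Step 3. Splitting the Gauss equation.** Put
$$\nu_i=n_i-H,\qquad G_{ij}=\langle\nu_i,\nu_j\rangle,\qquad \kappa=\langle H,H\rangle\ne0 .$$
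Then $\sum\nu_i=0$, and
$$K_{ij}[q]=\kappa+\langle H,\nu_i+\nu_j\rangle+G_{ij}. \tag{3.9}$$

Keep the $\gamma_{ij}$ fixed, and let $\mathcal Q$ be the vector space of all triples of functions, of any sign, which satisfy (3.3). Formula (3.7) defines a *linear* operator $K$ on $\mathcal Q$.

Let $Z=\sum Z^i(x_i)\partial_i$ be a vector field for which all $\theta_{ij}(Z)$ are constant. Its flow preserves the coordinate net and the closed forms $\theta_{ij}$. Hence it preserves each form $\gamma_{ij}dx_j$, and so it acts on $\mathcal Q$. The generator of this action is the Lie derivative of $\sum q_i\,\partial_i\otimes\partial_i$, namely
$$(L_Zq)_i=Zq_i-2(Z^i)'q_i .$$
Sectional curvature is natural under the flow. Differentiating along the flow and using the linearity of $K$, we get
$$K[L_Z^{\,l}q]=Z^lK[q],\qquad l\ge0. \tag{3.10}$$

In both remaining cases we shall find such a field with $\theta_{ij}(Z)=1$ for all $i\neq j$. Then (3.4) gives $Z\nu_i=-3\nu_i$. The three terms in (3.9) are thus eigenfunctions of $Z$ with eigenvalues $0$, $-3$ and $-6$. The elements
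$$\bar q=\tfrac1{18}(L_Z+3)(L_Z+6)q,\qquad \hat q=\tfrac1{18}L_Z(L_Z+3)q$$
of $\mathcal Q$ therefore satisfy
$$K_{ij}[\bar q]=\kappa,\qquad K_{ij}[\hat q]=G_{ij}\qquad(i\ne j). \tag{3.11}$$

**Step 4. A relation which cannot hold.** Put
$$U=G_{13}-G_{23},\qquad W=G_{12}-G_{23},\qquad \rho=\gamma_{21}/\gamma_{31}.$$
We claim that *$W=\rho U$ is impossible on an open set where $\partial_1\rho\ne0$.*

Since $U=\langle\nu_1-\nu_2,\nu_3\rangle$ and $W=\langle\nu_1-\nu_3,\nu_2\rangle$, equation (3.4) gives
$$\begin{aligned}\partial_1U&=-2\gamma_{21}U+2\gamma_{31}(G_{11}-G_{13}),\\ \partial_1W&=-2\gamma_{31}W+2\gamma_{21}(G_{11}-G_{12}).\end{aligned}$$
If $W=\rho U$, these formulas and $G_{13}-G_{12}=U-W$ yield
$$0=\partial_1(W-\rho U)=-(\partial_1\rho)U .$$
So $U=W=0$, and the formula for $\partial_1U$ gives $G_{11}=G_{13}=G_{12}$. But $G_{11}+G_{12}+G_{13}=0$. Hence $G_{11}=0$, and $\nu_1=0$ by definiteness. Thus $n_1$ is the midpoint of $n_2$ and $n_3$, contrary to non-collinearity.

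**Step 5. The case $\gamma_{13}=\gamma_{23}=0$.** By (3.5), $\gamma_{31}$ depends only on $x_1$, and $\gamma_{32}$ only on $x_2$. By (3.8), we can change coordinates so that $\gamma_{31}=\gamma_{32}=1$. Then (3.6) and (3.5) give
$$\gamma_{21}=p,\qquad\gamma_{12}=1-p,\qquad p=p(x_1-x_2),$$
where $p\ne0,1$. The field $Z=\partial_1+\partial_2$ has $\theta_{ij}(Z)=1$, so (3.11) applies.

For every $r\in\mathcal Q$, formula (3.7) reads
$$\begin{aligned}-K_{13}[r]&=r_1+\tfrac12\partial_1r_1+(1-p)r_2,\\-K_{23}[r]&=r_2+\tfrac12\partial_2r_2+pr_1,\\-K_{12}[r]&=(p'+p^2)r_1+\tfrac p2\partial_1r_1+\big(p'+(1-p)^2\big)r_2+\tfrac{1-p}2\partial_2r_2 .\end{aligned}$$
Eliminating the derivatives of $r$, we obtain
$$pK_{13}[r]+(1-p)K_{23}[r]-K_{12}[r]=\big(p'-2p(1-p)\big)(r_1+r_2). \tag{3.12}$$
For $r=\bar q$ the left side vanishes. If $\bar q_1+\bar q_2=0$ on an open set, then (3.3) gives $\partial_1\bar q_1=-2p\bar q_1$ there, and hence $K_{13}[\bar q]=0$. This contradicts $\kappa\ne0$. Therefore
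$$p'=2p(1-p)\ne0 .$$
Now (3.12) with $r=\hat q$ says that $W=pU$. Since $\rho=p$, this contradicts Step 4.

**Step 6. The case where no $\gamma_{ij}$ vanishes.** We first determine the $\gamma_{ij}$. The equation $\Xi=0$ can be written as $(\theta_{12}-\theta_{13})\wedge(\theta_{12}-\theta_{23})=0$. So the three forms $\theta_{ij}$ are linearly dependent. With $t_{ij}=-\gamma_{ij}/\gamma_{ji}$, this means
$$t_{12}t_{23}t_{31}=1 .$$
Each $t_{ij}$ depends only on $x_i$ and $x_j$. Freezing one variable at a time, we find nonvanishing functions $Y^i(x_i)$ with $t_{ij}=Y^i/Y^j$. Change coordinates so that $Y^i=1$. Then $\gamma_{ij}=-\gamma_{ji}$, and by (3.5) the function $d_{ij}=1/\gamma_{ji}$ depends only on $x_i-x_j$.

Equation (3.6) becomes $d_{12}+d_{23}+d_{31}=0$. Differentiating it, we see that the $d_{ij}$ are affine with a common slope $\alpha$. Hence there are constants $\beta_i$ with
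$$\gamma_{ji}=\frac1{y_i-y_j},\qquad y_i=\alpha x_i+\beta_i .$$
The value $\alpha=0$ is allowed. The fields $Y=\sum\partial_i$ and $Z=\sum y_i\partial_i$ satisfy $\theta_{ij}(Y)=0$ and $\theta_{ij}(Z)=1$. In particular (3.11) applies.

Write $a=y_2-y_3$, $b=y_3-y_1$ and $c=y_1-y_2$. These functions vanish nowhere and have sum zero. For $r\in\mathcal Q$, formula (3.7) reads
$$-K_{12}[r]=\frac{1-\alpha}{c^2}(r_1+r_2)+\frac{\partial_1r_1-\partial_2r_2}{2c}-\frac{r_3}{ab}, \tag{3.13}$$
together with its cyclic permutations. The derivatives cancel in the following sum:
$$cK_{12}[r]+aK_{23}[r]+bK_{31}[r]=\frac{2-\alpha}{abc}\,\big(a^2r_1+b^2r_2+c^2r_3\big). \tag{3.14}$$

Suppose that $\alpha=2$. Taking $r=\hat q$ in (3.14) gives $cW+bU=0$. This is the relation $W=\rho U$, since $\rho=-b/c$. Moreover $\partial_1\rho=-2a/c^2\ne0$, which contradicts Step 4.

Suppose next that $\alpha\ne2$. Consider any $r\in\mathcal Q$ whose three curvatures $K_{ij}[r]$ are equal. By (3.14), $a^2r_1+b^2r_2+c^2r_3=0$. Differentiating this and using (3.3), we get
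$$\begin{aligned}\tfrac12a^2\partial_1r_1&=\Big(\alpha b+\frac{b^2}c\Big)r_2-\Big(\alpha c+\frac{c^2}b\Big)r_3,\\ \tfrac12b^2\partial_2r_2&=\Big(\alpha c+\frac{c^2}a\Big)r_3-\Big(\alpha a+\frac{a^2}c\Big)r_1 .\end{aligned}$$
Substitute these in (3.13), and use $a+b+c=0$ and $c^2r_3=-a^2r_1-b^2r_2$. The result is
$$K_{12}[r]=-(1+\alpha)\frac{r_3}{ab}, \tag{3.15}$$
and cyclically. For $r=\bar q$ this shows that $\alpha\ne-1$.

By (3.4), $Yn_i=0$. Hence $K[L_Yq]=YK[q]=0$, and (3.15) gives $L_Yq=0$, that is, $Yq_i=0$. Using (3.3) once more,
$$Zq_i=\sum_{j\ne i}(y_j-y_i)\,\partial_jq_i=-4q_i .$$
Thus $L_Zq=-(4+2\alpha)q$. By (3.10), every $K_{ij}[q]$ is an eigenfunction of $Z$ with the single eigenvalue $-(4+2\alpha)$.

However, the component $\kappa$ of eigenvalue $0$ in (3.9) is nonzero. So is the component of eigenvalue $-6$ for some pair $i<j$, because
$$2\sum_{i<j}G_{ij}=-\sum_i\langle\nu_i,\nu_i\rangle\ne0 .$$
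This contradiction completes the proof. $\square$

## 4. Classification theorems

We can now prove the main results. By a *circle* we mean a plane curve of constant nonzero curvature. In the pseudo-Euclidean case it is a branch of a hyperbola.

**Theorem 4.1.** *Let $M$ be a connected three-dimensional submanifold of $\mathbb R^{3+n}$, or a connected space-like three-dimensional submanifold of $\mathbb R^{3+n}_n$, with nonzero parallel mean curvature. Then every point of an open dense subset has a neighborhood of one of the following types:*

1. *an extremal submanifold of a quadric;*
2. *a hypersurface of constant mean curvature in an umbilic $4$-space;*
3. *the product of a line or a circle with a surface of parallel mean curvature in an orthogonal subspace;*
4. *a submanifold of revolution whose fibre is an extremal surface in a space form;*
5. *a submanifold of revolution with two one-dimensional fibres.*

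*If $M$ is complete and simply connected, then $M$ itself is of one of these types, with complete factors and fibres and with $I=\mathbb R$. Conversely, all these submanifolds have parallel mean curvature.*

*Proof.* The converse is clear for types (1)–(3), and was shown in Section 2 for types (4) and (5).

The local statement follows from Lemma 2.1 and Section 3, once we identify the second alternative of Proposition 3.2 with type (3). There $e_1$ is parallel and $B(e_1,T\Sigma)=0$. So $X=\sigma(s)+\phi(y)$ for $(s,y)\in I\times\Sigma$, with
$$\sigma'=e_1,\qquad\sigma''=n_1,\qquad\sigma'''=-\langle n_1,n_1\rangle\sigma' .$$
Thus $\sigma$ is a line or a circle. The map $d\phi$ is orthogonal to $e_1$ and $n_1$, and $\phi$ has the parallel mean curvature vector $(\eta-n_1)/2$.

Now let $M$ be complete and simply connected. Let $k$ be the largest number of distinct eigenvalues of $A_\eta$. If $k=1$, then Lemma 2.1(a) applies to all of $M$.

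Let $k=2$, and let $\Omega$ be a component of the open set where $A_\eta$ is not scalar. By Proposition 3.1, we may take $f=|\mu-\lambda|^{-1/3}$ as the warping function on $\Omega$. By (2.4), the function $|\nabla f|^2+f^2\langle n_1,n_1\rangle$ is constant on $\Omega$. So $|\nabla f|\le C(1+f)$ on the intersection of $\Omega$ with any compact subset of $M$. It follows that $f$ stays bounded along paths of finite length in $\Omega$.

At a boundary point of $\Omega$ we would have $\mu-\lambda\to0$, and hence $f\to\infty$. A shortest geodesic from an interior point to the boundary would contradict the bound just obtained. Therefore $\Omega=M$. The unit field $e=\nabla s$ is then globally defined and complete, and its flow identifies $M$ with $\mathbb R\times\Sigma$. The proof of Proposition 3.1 now applies globally and gives type (4).

Let $k=3$. By analyticity the normal bundle is flat on all of $M$. If the principal normals are collinear on an open set, then $B-g\otimes H$ takes its values in a fixed line there. By analyticity it does so everywhere, and $M$ is of type (2).

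Otherwise some open set is of type (3) or (5). We use the fact that local Killing fields extend globally on a simply connected analytic Riemannian manifold [No].

In type (3), the field $e_1$ extends to a Killing field. By analyticity it remains parallel, and the identities for $B(e_1,\cdot)$ persist. So $M=\mathbb R\times\Sigma$ by de Rham's theorem, and the first part of the proof applies globally.

In type (5), the coordinate fields of the two fibres extend to commuting orthogonal Killing fields $T_1,T_2$. On the given open set $|T_a|=f_a$. In the notation of (2.3), put $v_a=n_a-n_0$. Then
$$(v_1\wedge v_2)'=-2\Big(\frac{f_1'}{f_1}+\frac{f_2'}{f_2}\Big)\,v_1\wedge v_2 .$$
The Gram determinant $D$ of $v_1,v_2$ is the restriction of an analytic function on $M$. Indeed, up to a constant factor, it is the second elementary symmetric function of the normal endomorphism
$$\xi\mapsto\sum_{i,j}\langle\mathring B_{ij},\xi\rangle\mathring B_{ij},\qquad \mathring B=B-g\otimes H .$$
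Hence $D\,|T_1|^4|T_2|^4$ is a nonzero constant on the open set, and so on all of $M$. In particular, $T_1$ and $T_2$ are independent everywhere.

Let $e$ be a unit field orthogonal to both. The fields $e,T_1,T_2$ are complete and commute. Their flows give a covering $\mathbb R^3\to M$, which is a diffeomorphism. In these analytic coordinates, (2.3) and (2.5) hold everywhere. $\square$

**Theorem 4.2.** *Let $M$ be a connected space-like three-dimensional submanifold of $\mathbb R^{3+n}_n$ which is closed in the Euclidean topology and has parallel mean curvature. Then $M$ is an affine subspace or one of the following:*

1. *a complete extremal submanifold of a pseudo-hyperbolic space;*
2. *a complete hypersurface of constant mean curvature in four-dimensional Minkowski or anti-de Sitter space;*
3. *the product of a line or a hyperbola with a complete surface, which is a plane, an extremal surface in a pseudo-hyperbolic space, or a surface of constant mean curvature in three-dimensional Minkowski or anti-de Sitter space;*
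4. *a submanifold of revolution $\mathbb R\times_f\Sigma$, where $\Sigma$ is a complete extremal surface in a pseudo-hyperbolic space;*
5. *a submanifold of revolution $\mathbb R\times_{f_1}\mathbb R\times_{f_2}\mathbb R$.*

*Conversely, all of these are entire graphs with parallel mean curvature.*

*Proof.* By [J-X, Theorem 3.3], $M$ is complete. It is therefore an entire graph, and so it is simply connected. If $H=0$, it is an affine subspace by [J-X, Theorem 4.2]. Otherwise Theorem 4.1 applies.

In type (3) the surface is complete. It is a plane if its mean curvature vanishes. If not, it is described by Lemma 2.1, the remark after (3.2), and analyticity.

In type (4), suppose that the space form containing $\Sigma$ has nonnegative curvature. Ishihara [I] proved that a complete extremal space-like submanifold of such a space form, with time-like normal bundle, is totally geodesic. Then $B-g\otimes H$ takes its values in the span of the parallel field $f^3(n_0-n_1)$. By Lemma 2.1(b), $M$ is of type (2).

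The converse follows from Theorem 4.1, since a complete space-like submanifold is an entire graph. $\square$

**Corollary 4.3.** *Let $M$ be a compact three-manifold without boundary and with finite fundamental group, immersed in a Euclidean space with parallel mean curvature. Then $M$ is minimal in a hypersphere, or it is a hypersurface of constant mean curvature in a four-dimensional sphere or affine subspace.*

*Proof.* Compactness gives $H\ne0$. The universal cover of $M$ is compact, whereas in types (3)–(5) of Theorem 4.1 it is diffeomorphic to a product with $\mathbb R$. $\square$

**Remarks.** 1. The complete extremal submanifolds and constant mean curvature hypersurfaces which occur in Theorem 4.2 are classified by their data at infinity in [S-S-T], [B-S-S] and [Tb]. So every entire solution in dimension three is obtained from such data and from a global solution of the ordinary differential system (2.3). In type (4), with $\Sigma$ in a space of curvature $-1$, this system has the first integral
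$$f'^2=|fH-f^{-2}\zeta|^2-1,$$
where $\zeta$ is a constant vector in $V$ and $|v|^2=-\langle v,v\rangle$.

2. Type (5) cannot be omitted. In Proposition 2.2 take $m_1=m_2=1$, and choose $n_0,n_1,n_2$ at $s=0$ to be non-collinear and to have distinct products with $\eta$. The distinct eigenvalues exclude types (1) and (4), and non-collinearity excludes type (2). The Ricci curvature is negative definite at $s=0$, which excludes type (3). Such examples exist already in $\mathbb R^5_2$.

## 5. Final remarks

Steps 5 and 6 in the proof of Proposition 3.2 use $\kappa\ne0$. The following example shows that the configurations excluded there can occur when $H=0$.

Take vectors $w_1,w_2,w_3$ with sum zero in a negative definite plane, such that $\langle w_i,w_j\rangle>0$ for $i\ne j$. On the region $x_1>x_2>x_3$, put $a=x_2-x_3$, $b=x_3-x_1$, $c=x_1-x_2$, and
$$q_1=\frac{\langle w_2,w_3\rangle}{b^2c^2},\qquad n_1=\frac1a\Big(\frac{w_2}{b^2}+\frac{w_3}{c^2}\Big).$$
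Define $q_2,q_3,n_2,n_3$ by cyclic permutation. Then $\sum n_i=0$, and (3.3) and (3.4) hold with $\gamma_{ji}=1/(x_i-x_j)$. From (3.13) with $\alpha=1$,
$$K_{12}=\frac{\langle w_2,w_3\rangle(b-c)}{b^3c^4}+\frac{\langle w_1,w_3\rangle(a-c)}{a^3c^4}+\frac{\langle w_1,w_2\rangle}{a^3b^3}=\langle n_1,n_2\rangle .$$
We obtain an extremal space-like submanifold of $\mathbb R^5_2$ with flat normal bundle, on which no $\gamma_{ij}$ vanishes. Here $4+2\alpha=6$, so only the last term of (3.9) is present. By the Bernstein theorem of Jost and Xin, this submanifold is not part of an entire solution.

For $m\ge4$, the principal normals can be affinely dependent without being collinear. The integrability condition of (3.4) then no longer forces the forms $\theta_{ij}$ to be closed, and our construction of the scaling symmetry does not apply. We do not know whether, in these dimensions, every entire solution of (1.1) can be built from extremal submanifolds and hypersurfaces of constant mean curvature by products and warped products.

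## References

[B-S-S] F. Bonsante, A. Seppi and P. Smillie, *Complete CMC hypersurfaces in Minkowski $(n+1)$-space*, Comm. Anal. Geom. **31** (2023).

[C] E. Calabi, *Examples of Bernstein problems for some nonlinear equations*, Proc. Sympos. Pure Math. **15** (1970), 223–230.

[Ch1] B.-Y. Chen, *On the surface with parallel mean curvature vector*, Indiana Univ. Math. J. **22** (1973), 655–666.

[Ch2] B.-Y. Chen, *Classification of spatial surfaces with parallel mean curvature vector in pseudo-Euclidean spaces of arbitrary dimension*, J. Math. Phys. **50** (2009), 043503.

[Ch3] B.-Y. Chen, *Submanifolds with parallel mean curvature vector in Riemannian and indefinite space forms*, arXiv:1307.0430.

[C-Y] S.-Y. Cheng and S.-T. Yau, *Maximal space-like hypersurfaces in the Lorentz–Minkowski spaces*, Ann. of Math. **104** (1976), 407–419.

[Cho-Tr] H. I. Choi and A. Treibergs, *Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space*, J. Differential Geom. **32** (1990), 775–817.

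[E] J. Erbacher, *Isometric immersions of constant mean curvature and triviality of the normal connection*, Nagoya Math. J. **45** (1972), 139–165.

[F] E. V. Ferapontov, *Compatible Poisson brackets of hydrodynamic type*, J. Phys. A **34** (2001), 2377–2388.

[I] T. Ishihara, *Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature*, Michigan Math. J. **35** (1988), 345–352.

[J-X] J. Jost and Y. L. Xin, *Some aspects of the global geometry of entire space-like submanifolds*, Results Math. **40** (2001), 233–245.

[M-T] A. Moriani and E. Trebeschi, *On the scalar curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces*, arXiv:2411.10352.

[Mo] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I*, Amer. J. Math. **80** (1958), 198–218.

[No] K. Nomizu, *On local and global existence of Killing vector fields*, Ann. of Math. **72** (1960), 105–120.

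[Nö] S. Nölker, *Isometric immersions of warped products*, Differential Geom. Appl. **6** (1996), 1–30.

[S-S-T] A. Seppi, G. Smith and J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.

[Tb] E. Trebeschi, *Constant mean curvature hypersurfaces in anti-de Sitter space*, Int. Math. Res. Not. (2024).

[Tr] A. Treibergs, *Entire spacelike hypersurfaces of constant mean curvature in Minkowski space*, Invent. Math. **66** (1982), 39–56.

[X] Y. L. Xin, *A rigidity theorem for a space-like graph of higher codimension*, Manuscripta Math. **103** (2000), 191–202.

[Y] S.-T. Yau, *Submanifolds with constant mean curvature I*, Amer. J. Math. **96** (1974), 346–366.
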